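\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\T}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical connections for PACS--structures]{Parabolic
conformally symplectic structures;\\ canonical connections without
Kostant's theorem}
\author{Claude}
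\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Sala\v c used Kostant's theorem to prove that every
parabolic almost conformally symplectic structure has a canonical
connection. We give an elementary proof of their result, which is the
same for all types. The first prolongation vanishes because the
grading element is the bracket of an element of degree $1$ with an
element of degree $-1$. The normalization condition is obtained by
taking orthogonal complements, and it amounts to a single trace
condition on the torsion.
\end{abstract}

\subjclass[2020]{Primary: 53C10, 53D15; Secondary: 17B70, 53B15}
\keywords{almost conformally symplectic structure, contact grading,
first prolongation, canonical connection}

\maketitle

\section{Introduction}\label{1}

This article concerns the main result of the work \cite{CSa} of
A.~\v Cap and T.~Sala\v c. For a contact grading
$\g=\g_{-2}\oplus\dots\oplus\g_2$ of a simple Lie algebra not of type
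$C_n$, they study the first order structures modeled on the action of
$\g_0$ on $\g_{-1}$, called \textit{PACS--structures}. They show that
the Spencer differential of $\g_0$ is injective, and that harmonic
cochains and tracefree three--forms together form a complement to its
image. This yields a canonical connection, whose torsion has two
natural components (Theorem 4.2 and Corollary 4.3 of \cite{CSa}).
Among these connections are those with special symplectic holonomy,
see \cite{CSch}.

The proof in \cite{CSa} appeals to Kostant's theorem \cite{Kostant}
three times. It needs that $H^1(\g_-,\g)$ vanishes in homogeneity one,
that harmonic two--cochains of homogeneity one vanish upon insertion
of $\g_{-2}$, and that harmonic components have multiplicity one in
the space of all cochains. The recent article \cite{CN} of \v Cap and
K.~Neusser builds on this proof and also relies on Kostant's theorem.
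Outside type $A_n$, injectivity can alternatively be read off from the
classification of irreducible linear Lie algebras with non--zero
prolongation, see \cite{KN}. For the quaternionic type, explicit
connections and normalization conditions are given in \cite{CGW}.

We prove the full result in Theorems \ref{thm:inj} and \ref{thm:norm}
and Corollary \ref{cor:main}, without Kostant's theorem, without a
classification of prolongations, and without decomposing any
$\g_0$--module into irreducibles. There are two observations. First,
outside type $C_n$ the highest root is a sum of two long roots, so the
grading element can be written as $[Y,X]$ with $X\in\g_{-1}$ and
$Y\in\g_1$. Invariance of the Killing form then shows in one line that
$\ph(X)$ commutes with $Y$ for each $\ph$ in the first prolongation,
and $\ph=0$ follows quickly. Second, the image of the Spencer
differential contains all pure trace torsions. Hence its orthogonal
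complement splits in the required way, and the first summand is
readily seen to be the harmonic space. This also gives the explicit
form $\tr(A\circ T(\xi,\cdot))=0$, $A\in\g_0$, of the normalization
condition. We do not compute the highest weights of the harmonic
space. They are not part of the result, and for them Kostant's theorem
remains the appropriate tool.

The closest predecessor of the first step that we know of is
Proposition 3.7 of J.-M.~Hwang's article \cite{Hwang}. For the
stabilizer of a cubic form, he shows that $\ph(w)w=0$ for each $\ph$
in the first prolongation and each $w$ at which the Hessian is
non--degenerate. Our argument has the same shape. It arose from the
analogous computation with the invariant quartic on $\g_{-1}$, the
pair $(X,Y)$ taking over the role of the Hessian. The subalgebra of
type $A_2$ from which this pair is taken is classical, as is
normalizing torsion by orthogonality. The splitting of the Lie algebra
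differential into components in Section \ref{4.2} and the passage from
algebra to geometry follow \cite{CSa}. We prove these steps here and
use no result of that article.

\section{Conformally symplectic structures}\label{2}

We first collect the linear algebra that depends only on a symplectic
form.

\subsection{Connections and torsion}\label{2.1}
Let $V$ be a vector space and put $\T:=\La^2V^*\otimes V$. For a
subalgebra $\mathfrak h\subset\mathfrak{gl}(V)$, the \textit{Spencer
differential} is
$$
\partial_S:V^*\otimes\mathfrak h\to\T,\qquad
\partial_S\ph(x,y)=\ph(x)y-\ph(y)x .
$$
Its kernel is the \textit{first prolongation} of $\mathfrak h$.
Consider a first order structure on a manifold $M$ whose structure
group has Lie algebra $\mathfrak h$. The compatible connections on
$TM$ form a non--empty affine space over the sections of the bundle
associated to $V^*\otimes\mathfrak h$, and adding $\ph$ to a
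connection adds $\partial_S\ph$ to its torsion, see \cite{Sternberg}.
The class of the torsion modulo $\im(\partial_S)$ is the
\textit{intrinsic torsion}. If $\partial_S$ is injective and
$N\subset\T$ is an invariant complement to its image, then exactly one
compatible connection has torsion in the subbundle induced by $N$.

\subsection{The alternation of a torsion}\label{2.2}
Now let $\om$ be a symplectic form on $V$, with $\dim(V)\geq4$. The
algebra $\csp(V)$ consists of the maps $A$ for which
$\om(Ax,y)+\om(x,Ay)=\lambda(A)\om(x,y)$ for some number $\lambda(A)$.
For $\mu\in V^*$ we have
$(\mu\wedge\om)(x,y,z)=\cyc\mu(x)\om(y,z)$, the sum being over the
cyclic permutations of $x,y,z$. We use the standard facts that
$\mu\mapsto\mu\wedge\om$ is injective and that
$\La^3V^*=(V^*\wedge\om)\oplus\La^3_0V^*$, where $\La^3_0V^*$ is the
kernel of the contraction with $\om^{-1}$.

Define $\gamma:\T\to\La^3V^*$ and $j:\La^3V^*\to\T$ by
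$$
\gamma\psi(x,y,z)=\cyc\om(\psi(x,y),z),\qquad
\om(j\beta(x,y),z)=\beta(x,y,z).
$$
Since $\gamma\circ j=3\id$, we get
\begin{equation}\label{split}
\T=\ker(\gamma)\oplus j(V^*\wedge\om)\oplus j(\La^3_0V^*).
\end{equation}
The sum of the first two spaces is $K:=\gamma^{-1}(V^*\wedge\om)$. For
$v\in V$ and $\mu=\om(v,\cdot)$, the definitions give
\begin{equation}\label{jtrace}
j(\mu\wedge\om)=\partial_S(\mu\otimes\id)+\om\otimes v .
\end{equation}

\begin{prop}\label{prop:csp}
For $\ph\in V^*\otimes\csp(V)$ one has
$\gamma(\partial_S\ph)=(\lambda\circ\ph)\wedge\om$. Moreover,
$\partial_S(V^*\otimes\csp(V))=K$.
\end{prop}
\begin{proof}
Permuting the arguments in the second term of $\partial_S\ph$
cyclically, we find
$$
\gamma(\partial_S\ph)(x,y,z)
=\cyc\big(\om(\ph(x)y,z)+\om(y,\ph(x)z)\big)
=\cyc\lambda(\ph(x))\om(y,z).
$$
So $\gamma$ maps $\partial_S(V^*\otimes\csp(V))$ onto $V^*\wedge\om$,
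and it remains to find a preimage for each $\psi\in\ker(\gamma)$.
Define $\ph$ by $3\om(\ph(x)y,z)=\om(\psi(x,y),z)+\om(\psi(x,z),y)$.
This is symmetric in $y$ and $z$, so $\ph(x)\in\mathfrak{sp}(V)$, and
$\partial_S\ph=\psi-\frac13j\gamma\psi=\psi$.
\end{proof}

\section{Contact gradings and PACS--structures}\label{3}

In this section we fix the setting, reduce the algebraic questions to
split real forms, and construct the elements $X$ and $Y$.

\subsection{The structures}\label{3.1}
A \textit{contact grading} of a real or complex simple Lie algebra is
a Lie algebra grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ in which
$\g_{-2}$ is spanned by one element $f\neq0$ and the form $\om$ on
$V:=\g_{-1}$ defined by $[x,y]=\om(x,y)f$ is non--degenerate. We use
the following basic facts, see Section 3.2.4 of \cite{book}. The
complexification of a real algebra with such a grading is simple. Up
to automorphism, the only contact grading of a complex simple Lie
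algebra is the eigenspace decomposition for $\ad(E)$, where
$E=\theta^\vee$ is the coroot of the highest root $\theta$. Finally,
$\g_0$ acts faithfully on $V$.

By the Jacobi identity $\g_0\subset\csp(V)$, with
$[A,f]=\lambda(A)f$ for $A\in\g_0$. Also $E$ acts on $V$ as $-\id$.
The embedding $\beta\otimes f\mapsto j\beta$ identifies
$\La^3_0\g_{-1}^*\otimes\g_{-2}$ with $j(\La^3_0V^*)\subset\T$.

\textit{From now on, $\g$ is not of type $C_n$ (which includes $A_1$
and $B_2$), and $\dim(V)\geq4$.} The second condition only removes
type $A_2$. It is in force in \cite{CSa} through the definition of an
almost conformally symplectic structure. It is also necessary, since
for $A_2$ the Spencer differential maps a space of dimension four to a
space of dimension two.

\begin{definition}[\cite{CSa}]
Let $\g$ be real, and let $G_0$ be a Lie group with a homomorphism
$G_0\to CSp(V)$ whose derivative is the inclusion
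$\g_0\subset\csp(V)$. A \textit{PACS--structure} on $M$ is a first
order structure with group $G_0$. The line spanned by $\om$ induces a
line bundle $\ell\subset\La^2T^*M$, the underlying \textit{almost
conformally symplectic structure}. One speaks of a
\textit{PCS--structure} if $\ell$ has a closed, nowhere vanishing
section near each point.
\end{definition}

To state the result we also need the harmonic space. Put
$\g_\pm=\g_{\pm1}\oplus\g_{\pm2}$ and let $\partial_K$ be the Lie
algebra cohomology differential on $C^k=\La^k\g_-^*\otimes\g$. The
Killing form identifies $C^k$ with $\La^k\g_+\otimes\g$, on which one
has the Lie algebra homology differential $\partial^*$. Put
$\square=\partial_K\partial^*+\partial^*\partial_K$. These maps
preserve homogeneity. We write $C^k_1$ for the cochains of homogeneity
one and $\ker(\square)$ for the kernel of $\square$ on $C^2_1$. Note
that $\T\subset C^2_1$, as the cochains that vanish upon insertion of
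$f$.

\subsection{The split real form}\label{3.2}
Theorems \ref{thm:inj} and \ref{thm:norm} below are statements about
kernels and images of linear maps built from the bracket and the
Killing form. They therefore hold for a real algebra if and only if
they hold for its complexification. By the uniqueness quoted above,
\textit{it suffices to prove them for a split real algebra $\g$ graded
by $E=\theta^\vee$}. We assume for the rest of this section that $\g$
is of this form.

Take a Chevalley basis, so that $[e_\alpha,e_{-\alpha}]=\alpha^\vee$
for all roots $\alpha$, and let $\sigma$ be the Chevalley involution,
$\sigma(e_\alpha)=-e_{-\alpha}$. Put $e=e_\theta$ and $f=e_{-\theta}$,
and let $B$ be the multiple of the Killing form with $B(e,f)=1$. Then
\begin{equation}\label{BE}
B(E,A)=B(e,[f,A])=-\lambda(A)\qquad\text{for }A\in\g_0 .
\end{equation}
The form $\langle u,v\rangle=-B(u,\sigma v)$ is a positive definite
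inner product for which the $\g_i$ are mutually orthogonal, and
$\ad(u)^t=-\ad(\sigma u)$. In particular, $\g_0\subset\mathfrak{gl}(V)$
is closed under transposition. For the induced inner products,
$\partial^*$ is the adjoint of $\partial_K$ up to sign, see Section
3.3.1 of \cite{book}. Hence
\begin{equation}\label{harm}
\ker(\square)=\{c\in C^2_1:\ \partial_Kc=0\text{ and }
c\perp\partial_K(C^1_1)\}.
\end{equation}
This elementary fact is all that we use about $\square$.

\begin{lemma}\label{lem:orth}
The decomposition \eqref{split} is orthogonal.
\end{lemma}
\begin{proof}
We have $\om(x,y)=B([e,x],y)=\langle Jx,y\rangle$ with
$J=-\sigma\circ\ad(e)$. Since $\ad(e)^t=\ad(f)$ and
$[f,[e,x]]=-[E,x]=x$ for $x\in V$, the map $J$ is orthogonal. As it is
also skew, $V$ has an orthonormal symplectic basis. So $\om$
identifies $\T$ isometrically with $\La^2V^*\otimes V^*$. This turns
$\frac13j\gamma$ into the alternation, which is an orthogonal
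projection. Moreover, contraction with $\om^{-1}$ is proportional to
the adjoint of the wedge product with $\om$, so
$\La^3_0V^*\perp V^*\wedge\om$.
\end{proof}

\subsection{The grading element as a bracket}\label{3.3}
The next lemma is the only place where type $C_n$ has to be excluded.

\begin{lemma}\label{lem:XY}
There are $X\in\g_{-1}$ and $Y\in\g_1$ such that $[Y,X]=E$, such that
$[\g_0,X]=\g_{-1}$, and such that each $A\in\g_0$ with $[Y,A]=0$
satisfies $[X,A]=0$.
\end{lemma}
\begin{proof}
There are two long roots at an angle of $2\pi/3$. Indeed, the long
roots of $G_2$ form a system of type $A_2$, and every other Dynkin
diagram not of type $C_n$ has two adjacent long simple roots. The sum
of two such roots is a long root, and all long roots are conjugate to
$\theta$ under the Weyl group. So $\theta=\alpha+\beta$ with $\alpha$
and $\beta$ long. Then $\alpha(E)=\beta(E)=1$ and
$\alpha^\vee+\beta^\vee=E$, while $\alpha-\beta$ is too long to be a
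root. Thus $X=e_{-\alpha}+e_{-\beta}$ and $Y=e_\alpha+e_\beta$ have
the right degrees and satisfy $[Y,X]=E$.

Since $\ad(X)^t=\ad(Y)$, we get for $u\in\g_i$ that
$$
\|[X,u]\|^2-\|[Y,u]\|^2=\langle[[Y,X],u],u\rangle=i\|u\|^2 .
$$
The case $i=0$ gives the last claim. The case $i=-1$ shows that
$\ad(Y):\g_{-1}\to\g_0$ is injective, so its adjoint
$\ad(X):\g_0\to\g_{-1}$ is onto.
\end{proof}

\section{Canonical connections}\label{4}

We now prove the two algebraic statements, for any real or complex
$\g$ as in Section \ref{3.1}, and then pass to manifolds. In the first
two proofs we take $\g$ to be split, as explained in Section
\ref{3.2}.

\subsection{The first prolongation}\label{4.1}

\begin{thm}\label{thm:inj}
The Spencer differential $\partial_S:V^*\otimes\g_0\to\T$ is
injective.
\end{thm}
\begin{proof}
Let $\partial_S\ph=0$, that is, $[\ph(x),y]=[\ph(y),x]$ for all
$x,y\in V$. Proposition \ref{prop:csp} gives
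$(\lambda\circ\ph)\wedge\om=0$, so $\lambda\circ\ph=0$. Take $X$ and
$Y$ from Lemma \ref{lem:XY}. For each $v\in V$, invariance of $B$ and
\eqref{BE} give
$$
B([Y,\ph(X)],v)=B(Y,[\ph(X),v])=B(Y,[\ph(v),X])=-B(E,\ph(v))=0 .
$$
Since $B$ pairs $\g_1$ non--degenerately with $V$, we have
$[Y,\ph(X)]=0$. By Lemma \ref{lem:XY}, $[\ph(X),X]=0$.

Let $P$ be the space of the symmetric bilinear maps
$p(x,y)=[\ph(x),y]$ with $\ph\in\ker(\partial_S)$. We have shown that
$p(X,X)=0$ for all $p\in P$. Since $\partial_S$ is equivariant, $P$ is
stable under the action of $A\in\g_0$, which is given by
$$
(A\cdot p)(x,y)=Ap(x,y)-p(Ax,y)-p(x,Ay).
$$
Putting $x=y=X$, we get $p(AX,X)=0$. The elements $AX$ exhaust $V$, so
$p(\cdot,X)=0$ for all $p\in P$. Putting only $y=X$, we now get
$p(x,AX)=0$ for all $x$ and $A$. Hence $p=0$, and $\ph=0$ by
faithfulness.
\end{proof}

\subsection{The normalization condition}\label{4.2}
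Let us write $I:=\partial_S(V^*\otimes\g_0)$ and
$$
N:=\{\psi\in\T:\ \tr(A\circ\psi(x,\cdot))=0\text{ for all }
A\in\g_0,\ x\in V\}.
$$

\begin{thm}\label{thm:norm}
The space $\ker(\square)$ is contained in $\T$, and
$$
\T=I\oplus\ker(\square)\oplus j(\La^3_0V^*).
$$
Moreover, $\ker(\square)\oplus j(\La^3_0V^*)=N$ and
$\ker(\square)=N\cap\ker(\gamma)$.
\end{thm}
\begin{proof}
For $v\in V$, the element $Z=-[e,v]\in\g_1$ satisfies $[Z,f]=v$. The
Jacobi identity $[[Z,x],y]-[[Z,y],x]=[Z,[x,y]]$ says that
$\partial_S(\ad(Z)|_V)=\om\otimes v$. So $\om\otimes V\subset I$.
Since $\id\in\g_0$, equation \eqref{jtrace} and Proposition
\ref{prop:csp} give
$$
j(V^*\wedge\om)\subset I\subset K .
$$
Let $H$ be the orthogonal complement of $I$ in $K$. Then $H$ is
orthogonal to $j(V^*\wedge\om)$, so Lemma \ref{lem:orth} shows that
\begin{equation}\label{H}
H=I^\perp\cap\ker(\gamma),\qquad I^\perp=H\oplus j(\La^3_0V^*).
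\end{equation}
It remains to prove that $I^\perp=N$ and that $H=\ker(\square)$.

For $\psi\in\T$ and an orthonormal basis $\{v_a\}$ of $V$, we have
$$
\big\langle\partial_S(\langle x,\cdot\rangle\otimes A),\psi\big\rangle
=\sum_a\langle Av_a,\psi(x,v_a)\rangle=\tr(A^t\circ\psi(x,\cdot)).
$$
As $\g_0$ is closed under transposition, $I^\perp=N$ follows.

Write elements of $C^1_1$ as pairs $(\ph,v)$, where
$\ph:V\to\g_0$ is the restriction to $V$ and $v\in V$ is the value on
$f$. Write elements of $C^2_1$ as pairs $(\psi,\mu)$, where
$\psi\in\T$ is the restriction to $V\times V$ and $\mu(x)f$ is the
value on $(x,f)$. This splitting of $C^2_1$ is orthogonal. The
definition of $\partial_K$ reads
\begin{equation}\label{dK}
\partial_K(\ph,v)=(\partial_S\ph-\om\otimes v,\ *\,),\qquad
\partial_K(\psi,\mu)=(\mu\wedge\om-\gamma\psi)\otimes f,
\end{equation}
where the entry $*$ will not be needed. For $h\in H$, the cochain
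$(h,0)$ is closed because $\gamma h=0$. It is orthogonal to
$\partial_K(C^1_1)$ because $\partial_S\ph-\om\otimes v\in I$. So
$H\subset\ker(\square)$ by \eqref{harm}.

Conversely, let $(\psi,\mu)\in\ker(\square)$. Then $\psi\in K$ by
\eqref{dK}, so $\psi=\partial_S\ph+h$ with $\ph\in V^*\otimes\g_0$ and
$h\in H$. The cochain $(\psi,\mu)-(h,0)-\partial_K(\ph,0)$ is closed
and has the form $(0,\mu')$. Thus $\mu'\wedge\om=0$, so $\mu'=0$.
Therefore $(\psi,\mu)-(h,0)$ lies both in $\partial_K(C^1_1)$ and in
$\ker(\square)$, and it vanishes by \eqref{harm}.
\end{proof}

\subsection{The connection and its torsion}\label{4.3}
The group $G_0$ acts on $V$ by conformally symplectic maps that
normalize $\g_0$. So it preserves $N$, $\ker(\gamma)$ and
$j(\La^3_0V^*)$, whether or not it is connected. By Theorem
\ref{thm:norm} it also preserves $\ker(\square)$. On a manifold with a
PACS--structure, we thus obtain subbundles $\ker(\square)$ and
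$\La^3_0T^*M\otimes\ell^*$ of $\La^2T^*M\otimes TM$. The latter
consists of those $S$ for which $\tau(S(\cdot,\cdot),\cdot)$ is a
tracefree three--form for $\tau\in\ell$. We write
$\g_0(M)\subset L(TM,TM)$ for the subbundle induced by $\g_0$.

\begin{cor}\label{cor:main}
Let $M$ carry a PACS--structure.

(i) Exactly one compatible connection $\nabla$ on $TM$ has torsion $T$
in $\ker(\square)\oplus(\La^3_0T^*M\otimes\ell^*)$. This condition is
equivalent to $\tr(A\circ T(\xi,\cdot))=0$ for all $A\in\g_0(M)$ and
$\xi\in TM$ over the same point.

(ii) Let $T_h$ and $T_a$ be the components of $T$ in the two summands.
Then $T_a$ represents the intrinsic torsion of $\ell$. For a
PCS--structure $T_a=0$, so $T$ is a section of $\ker(\square)$. If
$\dim(M)\geq6$, then conversely $T_a=0$ implies that the structure is
PCS.

(iii) For a PCS--structure, $\nabla$ induces a flat connection on
$\ell$, and a local section of $\ell$ is parallel if and only if it is
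a closed two--form.
\end{cor}
\begin{proof}
Part (i) follows from Theorems \ref{thm:inj} and \ref{thm:norm} as
explained in Section \ref{2.1}. Since $\nabla$ preserves $\ell$,
Proposition \ref{prop:csp} shows that the intrinsic torsion of $\ell$
is the class of $T$ modulo $K$. Now $\ker(\square)\subset K$ and
$\T=K\oplus j(\La^3_0V^*)$, so this class is represented by $T_a$.

Let $\tau$ be a nowhere vanishing local section of $\ell$, and write
$\nabla\tau=\mu\otimes\tau$. For any connection,
$$
d\tau(\xi,\eta,\zeta)=\cyc\big((\nabla_\xi\tau)(\eta,\zeta)
+\tau(T(\xi,\eta),\zeta)\big).
$$
Since $\gamma$ vanishes on $\ker(\square)$, this becomes
\begin{equation}\label{dtau}
d\tau=\mu\wedge\tau+3\tau(T_a(\cdot,\cdot),\cdot),
\end{equation}
which is the splitting of $d\tau$ into its trace part and its
tracefree part. For a PCS--structure we may take $\tau$ closed, and
then $T_a=0$ and $\mu=0$. So $\ell$ has local parallel frames and is
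flat. For a function $u$, both $\nabla(u\tau)=du\otimes\tau$ and
$d(u\tau)=du\wedge\tau$ vanish exactly when $du=0$. This proves (iii).

Finally, if $T_a=0$, then differentiating \eqref{dtau} gives
$d\mu\wedge\tau=0$. In dimension at least six, the wedge product with
$\tau$ is injective on two--forms. So locally $\mu=du$, and
$\exp(-u)\tau$ is closed.
\end{proof}

\end{document}
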